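\documentclass[11pt,letterpaper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Asymmetric Tradeoff Between Erasure and
Undetected Error Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decoding with the erasure option is considered at rates approaching the
capacity of a discrete memoryless channel. Hayashi and Tan established a
tradeoff between the total and undetected error probabilities in the moderate
deviations and mixed regimes. They also showed that it is tight for the uniform
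random code on an additive channel. We give a short proof of these results,
including their refined estimates for Forney's decoder. One lemma, on the least
weighted sum of the two error probabilities, yields the direct and converse
parts in both regimes. Its upper bound is a first moment estimate. Its lower
bound rests on finding one incorrect codeword of sufficiently large likelihood.
Type class enumerators and the modified G\"artner-Ellis theorem are not needed,
and the only limit theorem taken without proof is the classical central limit
theorem.
\end{abstract}

\section{Introduction}

\subsection{Background}
A receiver that may erase can make wrong decisions rarer, at the price of making
correct decisions rarer too. Forney~\cite{Forney68} found the best way to do
this for a given codebook: accept a message when its likelihood is at least
$e^{nT}$ times the sum of the competing likelihoods. For a fixed threshold $T$
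and a fixed rate, he bounded the random coding exponents. Merhav~\cite{Merhav08}
and Somekh-Baruch and Merhav~\cite{SM11} later studied these exponents by means
of type class enumerators. Tan and Moulin~\cite{TM14} treated the case of fixed
error probabilities.

Hayashi and Tan~\cite{HT15} studied the intermediate range, where the gap to
capacity is $an^{-t}$ and the threshold is $bn^{-t}$, with $0<t\le 1/2$. The
undetected error probability is then about $\exp(-bn^{1-t})$. The total error
probability is $\exp(-\Theta(n^{1-2t}))$ if $t<1/2$, and it tends to a positive
constant if $t=1/2$. Most of their proof is devoted to showing that no decoder
does better for the uniform random code on an additive channel. They expand the
cumulant generating function of Forney's statistic using type class enumerators
and a concentration bound. They then develop a shifted G\"artner-Ellis theorem,
in three cases, to turn the expansion into probabilities. For $t=1/2$ they also
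invoke a one-sided continuity theorem for moment generating functions.

Finite blocklength achievability bounds for erasure decoding have since been
given by Haim, Kochman and Erez~\cite{HKE18}, Sauter \emph{et al.}~\cite{Sauter25},
and Elkayam and Feder~\cite{EF26}. We know of no second proof of the ensemble
results in~\cite{HT15}.

\subsection{Main Contributions}
We prove Theorems~1--4 and Lemmas~5--6 of~\cite{HT15} (numbered as in the arXiv
version) by one elementary argument. It is built on two observations.

First, it is enough to evaluate the least weighted sum of the two error
probabilities. Each of them is then recovered by varying the weight slightly, so
the undetected error needs no analysis of its own.

Second, very little has to be known about the sum $S$ of the competing
likelihoods. After normalization, $S$ has mean at most $1$, and this gives the
direct part. On an additive channel, $S$ is independent of the likelihood of the
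transmitted codeword. For the converse it therefore suffices that
$S\ge\exp(-\delta n^{1-t})$ with probability tending to $1$, however slowly, for
each $\delta>0$. The largest term of $S$ already has this property.

The individual tools are known. The weighted sum underlies Forney's rule and was
used as a figure of merit by Merhav and Feder~\cite{MF07}. Huleihel, Weinberger
and Merhav~\cite[Lem.~1]{HWM16} showed that its two terms have the same exponent
when $T$ is fixed, and our first observation follows that idea. Our upper bound
is a variant of Shannon's threshold bound~\cite{Shannon57}. Our lower bound
combines the change of measure familiar from Stein's lemma with the covering
estimate of rate-distortion theory~\cite{CT06}. It exploits independent
competitors, as ensemble converses usually do (see, e.g.,~\cite{TJ25}), and it
uses the same translation symmetry as~\cite{HT15}. The contribution here is to
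show that these tools suffice.

\subsection{Paper Organization}
Section~\ref{sec:setting} sets up a common notation for the two regimes.
Section~\ref{sec:results} states the theorems and the lemma behind them, and
Section~\ref{sec:proofs} proves them. Section~\ref{sec:concl} lists some
remaining questions. For completeness, the Appendix derives the textbook moderate
deviations estimate for i.i.d.\ sums from the central limit theorem.

\section{Notation and Problem Setting}\label{sec:setting}

\subsection{Discrete Memoryless Channels (DMCs)}
Logarithms are natural, $-\log 0=\infty$, and $\Phi$ is the standard Gaussian
distribution function. Let $W:\mathcal X\to\mathcal Y$ be a DMC with finite
alphabets and capacity $C$. Fix a capacity-achieving input distribution $P_X$,
with output distribution $P_Y$. Under $P_X\times W$, the information density
$\log (W(Y|X)/P_Y(Y))$ has mean $C$. Denote its variance by $V$. This equals the
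conditional information variance used in~\cite{HT15}, because
$D(W(\cdot|x)\|P_Y)=C$ whenever $P_X(x)>0$; see \cite[Lem.~62]{PPV10}. Let
$V_{\min}$ and $V_{\max}$ be the extreme values of $V$ over all
capacity-achieving $P_X$. As in~\cite{HT15}, we assume $V_{\min}>0$, which
forces $C>0$.

\subsection{Additive DMCs}
The channel is \emph{additive} if $\mathcal X=\mathcal Y=\mathbb Z/d\mathbb Z$
and $W(y|x)=P(y-x)$ for a noise distribution $P$. For such a channel we always
take $P_X$ uniform. This choice achieves capacity and makes $P_Y$ uniform. It
also gives $V=V(P)$, the variance of $-\log P(Z)$ for $Z\sim P$.

\subsection{Total and Undetected Error Probabilities}
A code consists of a codebook $\calC_n=(\bx_1,\dots,\bx_M)$ in $\mathcal X^n$
and disjoint decoding regions $\calD_1,\dots,\calD_M\subset\mathcal Y^n$. Outputs
outside these regions are erased. Write
\[
w_m(\by):=W^n(\by|\bx_m),\qquad s_m(\by):=\sum_{m'\ne m}w_{m'}(\by).
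\]
The \emph{total} and \emph{undetected} error probabilities are, respectively,
\begin{equation}\label{eq:errors}
\eps_1:=\frac1M\sum_{m}\sum_{\by\notin\calD_m}w_m(\by),\qquad
\eps_2:=\frac1M\sum_{m}\sum_{\by\in\calD_m}s_m(\by).
\end{equation}
\emph{Forney's decoder} with threshold $T_n>0$ has the disjoint regions
\[
\calD_m=\{\by:\ w_m(\by)>0,\ w_m(\by)\ge e^{nT_n}s_m(\by)\}.
\]
The \emph{random codebook} has independent codewords $X_1^n,\dots,X_M^n$, each
with law $P_X^n$. Once a decoder has been chosen for every codebook,
$\bar\eps_1$ and $\bar\eps_2$ denote the ensemble averages of $\eps_1$ and
$\eps_2$.

\subsection{The Two Regimes}
Fix $0<t\le1/2$, $b>0$ and $a\in\bbR$. In the \emph{moderate deviations regime}
$t<1/2$, we require $a>b$. In the \emph{mixed regime} $t=1/2$, $a$ is arbitrary.
Suppressing the dependence on $n$, put
\[
r:=n^{1-t},\qquad v:=n^{1-2t},
\]
and let $M$ be the integer nearest to $\exp(nC-ar)$. Thus $\log M=nC-ar+o(1)$,
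and we take $n$ so large that $M\ge2$. Define
\begin{equation}\label{eq:J}
J(u):=\begin{cases}
\dfrac{(a-u)^2}{2V} & \text{for } u\in\calI:=(-\infty,a), \text{ if } t<1/2,\\[2ex]
-\log\Phi\Big(\dfrac{u-a}{\sqrt V}\Big) & \text{for } u\in\calI:=\bbR, \text{ if } t=1/2.
\end{cases}
\end{equation}
In both cases $\calI$ is an open interval containing $(-\infty,b]$, and $J$ is
positive, continuous and strictly decreasing on it.

A sequence $p_n\ge0$ has \emph{exponent} $\alpha$ if $-v^{-1}\log p_n\to\alpha$.
It has exponent \emph{at least} $\alpha$ if the $\liminf$ of this expression is
at least $\alpha$, and exponent \emph{at most} $\alpha$ if the $\limsup$ is at
most $\alpha$. For $t=1/2$ we have $v=1$, so the three conditions mean
$p_n\to e^{-\alpha}$, $\limsup p_n\le e^{-\alpha}$ and
$\liminf p_n\ge e^{-\alpha}$.

Suppose that $p_n$ has a finite exponent $\alpha$, and let $\delta>0$. We will
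use two rules.
\begin{itemize}
\item[(R1)] The sequences $p_n\pm e^{-\delta r}$ have exponent $\alpha$. Indeed,
$v=o(r)$ gives $e^{\delta r}p_n\to\infty$.
\item[(R2)] If $q_n$ has exponent at least $\beta>\alpha$, then
$e^{\delta r}(p_n-q_n)\to\infty$. Indeed, $v\ge1$ gives
$\limsup q_n/p_n\le e^{\alpha-\beta}<1$.
\end{itemize}

\section{Main Results}\label{sec:results}

\subsection{Direct Results}

\begin{theorem}[Direct Part, Both Regimes]\label{thm:direct}
For every capacity-achieving $P_X$, there is a sequence of deterministic codes
with $M$ codewords such that
\[
\lim_{n\to\infty}-\frac{1}{n^{1-2t}}\log\eps_1=J(b)
\qquad\text{and}\qquad \eps_2\le\exp(-bn^{1-t}).
\]
\end{theorem}

For $t<1/2$, choosing $P_X$ with $V=V_{\min}$ gives \cite[Thm.~1]{HT15}. For
$t=1/2$, the first assertion reads $\eps_1\to\Phi((b-a)/\sqrt V)$. Choosing
$V=V_{\max}$ when $a\le0$, and $V=V_{\min}$ when $a>0$, gives
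\cite[Thm.~2]{HT15}.

\subsection{Tightness With Respect to the Ensemble Average}

\begin{theorem}[Ensemble Converse, Both Regimes]\label{thm:converse}
Let $W$ be additive, and use the random codebook with arbitrary decoders.
\begin{itemize}
\item[(i)] If $\displaystyle\liminf_{n\to\infty}-\frac{\log\bar\eps_1}{n^{1-2t}}\ge J(b)$,
then $\displaystyle\limsup_{n\to\infty}-\frac{\log\bar\eps_2}{n^{1-t}}\le b$.
\item[(ii)] If $\displaystyle\liminf_{n\to\infty}-\frac{\log\bar\eps_2}{n^{1-t}}\ge b$,
then $\displaystyle\limsup_{n\to\infty}-\frac{\log\bar\eps_1}{n^{1-2t}}\le J(b)$.
\end{itemize}
\end{theorem}

For $t<1/2$ this is \cite[Thm.~3]{HT15}. For $t=1/2$, the hypothesis of (i) reads
$\limsup\bar\eps_1\le\Phi((b-a)/\sqrt{V})$ and the conclusion of (ii) reads
$\liminf\bar\eps_1\ge\Phi((b-a)/\sqrt{V})$, so we obtain \cite[Thm.~4]{HT15}.

The next theorem contains \cite[Lems.~5 and~6]{HT15}. In that paper the converse
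is deduced from these estimates. Here they are deduced from the converse.

\begin{theorem}[Forney's Decoder, Both Regimes]\label{thm:forney}
Let $W$ be additive, and use the random codebook with Forney's decoder and
$T_n=bn^{-t}$. Then $\bar\eps_1$ has exponent $J(b)$, and
\begin{equation}\label{eq:refined}
bn^{1-t}+\frac{(a-b)^2}{2V}\,n^{1-2t}+o(n^{1-2t})
\le-\log\bar\eps_2\le bn^{1-t}+o(n^{1-t}).
\end{equation}
For $t=1/2$, the lower bound improves to $-\log\bar\eps_2-b\sqrt n\to\infty$.
\end{theorem}

All three theorems come from the weighted sum $\eps_1+e^{ur}\eps_2$, where
$u\in\bbR$. By \eqref{eq:errors}, each pair $(m,\by)$ contributes either
$w_m(\by)/M$ or $e^{ur}s_m(\by)/M$ to this sum. Every decoder therefore satisfies
\begin{equation}\label{eq:NP}
\eps_1+e^{ur}\eps_2\ \ge\ \Gamma(u|\calC_n):=\frac1M\sum_m\sum_{\by}
\min\{w_m(\by),\,e^{ur}s_m(\by)\}.
\end{equation}
For $u>0$, Forney's decoder with $T_n=un^{-t}$ always picks the smaller
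contribution, so it attains equality. Note that $\Gamma(u|\calC_n)\le1$. Let
$\Gamma_n(u)$ be the average of $\Gamma(u|\calC_n)$ over the random codebook.

\begin{lemma}[Least Weighted Error]\label{lem:key}
For every $u\in\calI$, the sequence $\Gamma_n(u)$ has exponent at least $J(u)$.
If $W$ is additive, it has exponent exactly $J(u)$.
\end{lemma}

The lemma is proved in Section~\ref{sec:key}.

\section{Proofs of the Main Results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:direct}}
Choose a codebook with $\Gamma(b|\calC_n)\le\Gamma_n(b)$, and use Forney's
decoder with $T_n=bn^{-t}$. Then $\eps_1+e^{br}\eps_2\le\Gamma_n(b)\le1$. Hence
$\eps_2\le e^{-br}$, and by Lemma~\ref{lem:key}, $\eps_1$ has exponent at least
$J(b)$.

To make the exponent exactly $J(b)$, we erase more often if necessary. As long
as $\eps_1<e^{-J(b)v}$, replace one more decoding region by the empty set. Each
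step raises $\eps_1$ by at most $1/M$ and does not raise $\eps_2$. The process
stops, because $\eps_1=1$ when all regions are empty. At the end,
\[
e^{-J(b)v}\le\eps_1\le\max\big\{\Gamma_n(b),\ e^{-J(b)v}+1/M\big\}.
\]
Since $C>0$, we have $1/M\le e^{-r}$ for large $n$. By (R1), $\eps_1$ has
exponent $J(b)$. \qed

\subsection{Proof of Theorem~\ref{thm:converse}}
Averaging \eqref{eq:NP} gives $\bar\eps_1+e^{ur}\bar\eps_2\ge\Gamma_n(u)$. For
$u\in\calI$, the right side has exponent $J(u)$ by Lemma~\ref{lem:key}.

(i) Take $u\in\calI$ with $u>b$, and $\delta>0$. Since $J(b)>J(u)$, rule (R2)
gives
\[
e^{(u+\delta)r}\bar\eps_2\ge e^{\delta r}\big(\Gamma_n(u)-\bar\eps_1\big)\to\infty.
\]
Thus $\limsup-r^{-1}\log\bar\eps_2\le u+\delta$. Let $u\downarrow b$ and
$\delta\downarrow0$.

(ii) Take $u<b$. For large $n$, the hypothesis gives
\[
\bar\eps_1\ge\Gamma_n(u)-e^{ur}\bar\eps_2\ge\Gamma_n(u)-e^{-(b-u)r/2}.
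\]
By (R1), $\bar\eps_1$ has exponent at most $J(u)$. Let $u\uparrow b$. \qed

\subsection{Proof of Theorem~\ref{thm:forney}}
For this decoder,
\begin{equation}\label{eq:equality}
\bar\eps_1+e^{br}\bar\eps_2=\Gamma_n(b)\le1 .
\end{equation}
So $\bar\eps_1$ has exponent at least $J(b)$, and $\bar\eps_2\le e^{-br}$. Both
parts of Theorem~\ref{thm:converse} therefore apply. Part (i) is the upper bound
in \eqref{eq:refined}, and part (ii) shows that $\bar\eps_1$ has exponent exactly
$J(b)$.

If $t<1/2$, the lower bound in \eqref{eq:refined} follows by taking logarithms
in $e^{br}\bar\eps_2\le\Gamma_n(b)$. If $t=1/2$, then $\bar\eps_1$ and
$\Gamma_n(b)$ both converge to $e^{-J(b)}$. Hence \eqref{eq:equality} gives
$e^{b\sqrt n}\bar\eps_2\to0$, which is the improved lower bound. \qed

\subsection{Proof of Lemma~\ref{lem:key}: The Least Weighted Error}\label{sec:key}
Send the first codeword of the random codebook, and let $Y^n$ be the output.
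Define
\[
L_m:=\frac{W^n(Y^n|X_m^n)}{M\,P_Y^n(Y^n)},\qquad
S:=\sum_{m=2}^M L_m,\qquad G_n(u):=\Pr(L_1\le e^{ur}).
\]
Almost surely $L_1>0$. All messages contribute equally to the average of the
right side of \eqref{eq:NP}. Factoring out $w_1(\by)$ in the term $m=1$ gives
\begin{equation}\label{eq:Gamma}
\Gamma_n(u)=\bbE\big[\min\{1,\ e^{ur}S/L_1\}\big].
\end{equation}

We have $\log L_1=\Sigma_n+ar+o(1)$, where $\Sigma_n$ is a sum of $n$ bounded
i.i.d.\ variables with mean $0$ and variance $V$. Apply the central limit theorem
if $t=1/2$, and its standard consequence, Lemma~\ref{lem:md}, if $t<1/2$. In both
cases,
\begin{equation}\label{eq:spectrum}
G_n(u)\text{ has exponent }J(u)\text{ for every }u\in\calI.
\end{equation}
(The deterministic rounding term $o(1)$ has no effect, since distribution
functions are monotone and $J$ is continuous.) Now fix $u\in\calI$ and
$\delta>0$ with $u+\delta\in\calI$.

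\emph{Step 1 (Upper Bound on $\Gamma_n$).} For $m\ge2$, the codeword $X_m^n$ is
independent of $Y^n$, so $\bbE[L_m]=1/M$. Thus $\bbE[S]\le1$. Bound the minimum
in \eqref{eq:Gamma} by $1$ when $L_1\le e^{(u+\delta)r}$, and by
$e^{-\delta r}S$ otherwise. This gives
\[
\Gamma_n(u)\le G_n(u+\delta)+e^{-\delta r}.
\]
By \eqref{eq:spectrum} and (R1), $\Gamma_n(u)$ has exponent at least
$J(u+\delta)$. Let $\delta\downarrow0$.

\emph{Step 2 (Lower Bound on $\Gamma_n$).} Let $W$ be additive. Then
$L_m=d^nP^n(Z_m^n)/M$, where $Z_m^n:=Y^n-X_m^n$. Here $Z_1^n$ is the channel
noise and has law $P^n$. Given $(X_1^n,Y^n)$, the vectors $Z_2^n,\dots,Z_M^n$ are
i.i.d.\ uniform. Hence $L_1,\dots,L_M$ are independent. Moreover,
\[
\Pr(L_1=\ell)=M\ell\,\Pr(L_2=\ell)\qquad\text{for every }\ell,
\]
because a vector $\bz$ with $d^nP^n(\bz)/M=\ell$ has $P^n(\bz)=M\ell\,d^{-n}$.
Put $q:=\Pr(L_2>e^{-2\delta r})$, and sum this identity over
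$e^{-2\delta r}<\ell\le e^{-\delta r}$. We obtain
\[
Mq\ \ge\ e^{\delta r}\big(G_n(-\delta)-G_n(-2\delta)\big)\ \to\ \infty,
\]
by \eqref{eq:spectrum} and (R2), since $J(-2\delta)>J(-\delta)$. As $S$ is at
least each of its terms,
\[
\Pr(S\le e^{-2\delta r})\le(1-q)^{M-1}\le e^{-(M-1)q}\to0 .
\]
The minimum in \eqref{eq:Gamma} equals $1$ when $L_1\le e^{(u-2\delta)r}$ and
$S>e^{-2\delta r}$. These two events are independent, so
\[
\Gamma_n(u)\ge(1-o(1))\,G_n(u-2\delta).
\]
Thus $\Gamma_n(u)$ has exponent at most $J(u-2\delta)$. Let $\delta\downarrow0$.
\qed

\section{Conclusion and Future Work}\label{sec:concl}
In both regimes, the Hayashi--Tan tradeoff follows by comparing the least
weighted error with the distribution function of the information density. Two
questions raised in~\cite{HT15} are not settled here.
\begin{enumerate}
\item \emph{Other channels.} Additivity is used only in Step~2 of
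Section~\ref{sec:key}. For a general DMC, the $L_m$ are still independent given
$Y^n$. One could try to run that step conditionally on the output, which calls
for a conditional form of \eqref{eq:spectrum} and some hypothesis on the channel.
\item \emph{Higher-order terms.} Theorem~\ref{thm:forney} shows that the constant
in the lower bound of \eqref{eq:refined} is not sharp when $t=1/2$. For $t<1/2$,
our argument does not decide whether the term of order $n^{1-2t}$ is sharp.
\end{enumerate}

\appendix[Moderate Deviations From the Central Limit Theorem]
The following special case of \cite[Thm.~3.7.1]{DZ98} is also used for the direct
part in~\cite{HT15}. The proof by splitting into blocks is classical; compare
de~Acosta~\cite{deAcosta83}.

\begin{lemma}\label{lem:md}
Let $\Sigma_n=\xi_1+\dots+\xi_n$, where the $\xi_i$ are bounded and i.i.d.\ with
mean $0$ and variance $V>0$. For $0<t<1/2$ and $c>0$, the sequence
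$p_n:=\Pr(\Sigma_n\le-cn^{1-t})$ has exponent $c^2/(2V)$.
\end{lemma}

\begin{proof}
As $\theta\to0$, $\log\bbE[e^{-\theta\xi_1}]=V\theta^2/2+O(\theta^3)$. Chernoff's
bound with $\theta=cn^{-t}/V$ therefore gives $\log p_n\le-c^2v/(2V)+o(v)$.

For the other direction, fix $K>0$. Split the $n$ summands into
$k=\lfloor v/K^2\rfloor$ blocks, each of length $\lfloor n/k\rfloor$ or
$\lceil n/k\rceil$. Each length $j$ satisfies $j\to\infty$ and
$\sqrt j\,n^{-t}\to K$. By the central limit theorem, a block of length $j$ has
sum at most $-cjn^{-t}$ with probability $\Phi(-cK/\sqrt V)+o(1)$. If this
happens in all $k$ independent blocks, then $\Sigma_n\le-cn^{1-t}$. Hence
\[
\liminf_{n\to\infty}v^{-1}\log p_n\ge K^{-2}\log\Phi(-cK/\sqrt V).
\]
The right side tends to $-c^2/(2V)$ as $K\to\infty$.
\end{proof}

\end{document}
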